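\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[numbers]{natbib}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\OP}{\mathcal{O}_{\mathbb{P}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}_2}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ct}{\,\tilde\otimes\,}
\newcommand{\hs}[1]{\left\|#1\right\|_2}
\newcommand{\Chat}{\widehat{C}}
\newcommand{\Ctil}{\widetilde{C}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title{A Short Proof of the Convergence Rate\\ for Truncated Separable Expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The covariance of a random surface can be estimated by the sum of $R$ separable operators that lies closest to the empirical covariance of $N$ observations. Masak, Sarkar and Panaretos bounded the error of this estimator by its truncation bias plus $\OP(a_R/\sqrt N)$, where $a_R$ involves the reciprocal gaps between the first $R+1$ scores of the covariance. We prove their theorem without spectral perturbation theory. The proof consists of a triangle inequality familiar from low-rank matrix approximation, a variance computation, and the observation that $a_R\ge R$. It also shows that the factor $a_R$ and the assumption of distinct scores can both be dropped, and that the bound holds for all $R$ at once. The companion results for gridded and smoothed data follow from the same inequality.
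\end{abstract}

\tableofcontents

\section{Introduction}

We study how accurately the covariance of a random surface can be estimated by a short sum of separable terms. For a concrete case, take a square-integrable process $X(t,s)$ indexed by time and space. Its covariance operator $C$ has a kernel of the form
\begin{equation}\label{eq:kernel}
c(t,s,t',s')=\sum_{i\ge1}\sigma_i\,A_i(t,t')\,B_i(s,s'),
\end{equation}
with orthonormal systems $(A_i)$ and $(B_i)$ and with \emph{scores} $\sigma_1\ge\sigma_2\ge\cdots\ge0$. Let $C_R$ denote the sum of the first $R$ terms. Given $N$ independent copies of $X$, Masak, Sarkar and Panaretos \citep{msp} estimate $C$ by the corresponding truncation $\Chat_{R,N}$ of the empirical covariance $\Chat_N$. Their main theorem says that, if $\E\|X\|^4<\infty$ and $\sigma_1>\cdots>\sigma_{R+1}$, then in Hilbert--Schmidt norm
\begin{equation}\label{eq:msp}
\hs{\Chat_{R,N}-C}\le\Big(\sum_{i>R}\sigma_i^2\Big)^{1/2}+\OP\Big(\frac{a_R}{\sqrt N}\Big),
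\end{equation}
where, with the convention $\sigma_0=\infty$,
\begin{equation}\label{eq:aR}
a_R=\hs{C}\sum_{i=1}^R\frac{\sigma_i}{\alpha_i},\qquad
\alpha_i=\min\{\sigma_{i-1}^2-\sigma_i^2,\ \sigma_i^2-\sigma_{i+1}^2\}.
\end{equation}

The original proof, which is the only one we know of, splits the error at $C_R$ and compares $\Chat_{R,N}$ with $C_R$ term by term. This calls for an eigenvector perturbation theorem, applied to two auxiliary self-adjoint operators, an alignment of signs, and von Neumann's trace inequality for the scores. We split the error at $\Chat_N$ instead. The estimator is at least as close to $\Chat_N$ as $C_R$ is, and so
\begin{equation}\label{eq:idea}
\hs{\Chat_{R,N}-C}\le\hs{C_R-\Chat_N}+\hs{\Chat_N-C}\le\hs{C_R-C}+2\hs{\Chat_N-C}.
\end{equation}
The first term on the right is the bias in \eqref{eq:msp}, the second is $\OP(N^{-1/2})$, and $a_R\ge1$. These three facts finish the proof.

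The reasoning in \eqref{eq:idea} is not ours. It is a standard property of nearest points, and for matrices it appears in this form in Tropp, Yurtsever, Udell and Cevher \citep[Section~6]{tropp}, the closest precedent for our argument. See also \citep{achlioptas}, and \citep{drineas} for the general point that low-rank approximation errors are stable without a gap. The rate of the empirical covariance is classical too \citep{bosq,hsing}. In finite dimensions, \eqref{eq:kernel} is the Kronecker product expansion of \citep{vanloan}. There, Tsiligkaridis and Hero \citep{hero} and Puchkin and Rakhuba \citep{puchkin} obtained gap-free bounds that also quantify the gain over the empirical covariance. Their results concern a different estimator, based on soft thresholding, and need Gaussianity or exponential moments, so they do not give \eqref{eq:msp}.

The contributions of this note are the following.
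\begin{enumerate}
\item We show that \eqref{eq:idea} is enough to prove \eqref{eq:msp} under its original hypotheses. The complete proof is Lemma~\ref{lem:nearest} together with Appendix~\ref{app:full}. It never refers to an estimated score or factor.
\item The proof gives a stronger statement (Theorem~\ref{thm:full}): a finite-sample bound that does not contain $a_R$, permits tied scores, and covers any data-driven choice of $R$.
\item We check that the shortcut loses none of the related rates in \citep{msp}. These are the rate of convergence to $C_R$ (Proposition~\ref{prop:target}) and the rates for discretely observed surfaces (Theorems~\ref{thm:grid} and~\ref{thm:smooth}). None of them is needed for Theorem~\ref{thm:full}.
\end{enumerate}

\section{Mathematical Background}

Throughout, $\cH=\cH_1\otimes\cH_2$ is the tensor product of two real separable Hilbert spaces, with norm $\|\cdot\|$. The Hilbert--Schmidt operators on $\cH$ form a Hilbert space $\cS(\cH)$, with norm $\hs{\cdot}$ and inner product $\langle\cdot,\cdot\rangle$. For an integral operator, $\hs{\cdot}$ is the $\mathcal L_2$ norm of the kernel. For $x\in\cH$, the operator $x\otimes x:y\mapsto\langle x,y\rangle x$ satisfies $\hs{x\otimes x}=\|x\|^2$.

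Given $A\in\cS(\cH_1)$ and $B\in\cS(\cH_2)$, the operator $A\ct B$ sends $x\otimes y$ to $Ax\otimes By$. Operators of this form are called \emph{separable}. The map $A\otimes B\mapsto A\ct B$ identifies $\cS(\cH_1)\otimes\cS(\cH_2)$ isometrically with $\cS(\cH)$.

A random element $X$ of $\cH$ with $\E\|X\|^2<\infty$ has covariance $C=\E[(X-\E X)\otimes(X-\E X)]$. If $Z_1,\dots,Z_N$ are independent copies of a square-integrable random element $Z$ of any separable Hilbert space, then
\begin{equation}\label{eq:var}
\E\Big\|\frac1N\sum_{n=1}^NZ_n-\E Z\Big\|^2=\frac{\E\|Z-\E Z\|^2}{N}\le\frac{\E\|Z\|^2}{N},
\end{equation}
because the cross terms in the expanded square have mean zero.

\section{Methodology}\label{sec:method}

This section recalls the construction of \citep{msp}.

\subsection{The Separable Expansion}

By the singular value decomposition, every $C\in\cS(\cH)\simeq\cS(\cH_1)\otimes\cS(\cH_2)$ has a \emph{separable expansion}
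\begin{equation}\label{eq:expansion}
C=\sum_{i\ge1}\sigma_iA_i\ct B_i,\qquad\sigma_1\ge\sigma_2\ge\cdots\ge0,
\end{equation}
where $(A_i)$ and $(B_i)$ are orthonormal in $\cS(\cH_1)$ and $\cS(\cH_2)$. If the sum is finite, the remaining scores are taken to be zero. The operators $A_i\ct B_i$ are orthonormal, so the truncation $C_R=\sum_{i\le R}\sigma_iA_i\ct B_i$ has bias
\[
\beta_R:=\hs{C_R-C}=\Big(\sum_{i>R}\sigma_i^2\Big)^{1/2}.
\]

\begin{definition}
For $R\ge1$, let $\cM_R$ be the set of sums of at most $R$ separable operators. A \emph{best $R$-separable approximation} of $F\in\cS(\cH)$ is any minimiser of $\hs{F-G}$ over $G\in\cM_R$.
\end{definition}

In the terminology of \citep{msp}, $\cM_R$ consists of the operators with degree-of-separability at most $R$. It contains $C_R$.

\subsection{Estimation}

Let $X_1,\dots,X_N$ be independent copies of $X$, with average $\bar X$. The estimator is defined by
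\begin{equation}\label{eq:estimator}
\Chat_{R,N}\in\operatorname*{arg\,min}_{G\in\cM_R}\hs{\Chat_N-G},\qquad
\Chat_N=\frac1N\sum_{n=1}^N(X_n-\bar X)\otimes(X_n-\bar X).
\end{equation}
Truncating a separable expansion of $\Chat_N$ produces a minimiser. This is the Schmidt--Eckart--Young theorem \citep{schmidt,eckart}, whose proof is recalled in Appendix~\ref{app:method}. When there are several minimisers, our bounds hold for each of them.

\section{Asymptotic Theory}\label{sec:theory}

From now on $C$ is the covariance of $X$, expanded as in \eqref{eq:expansion}, and $\kappa=(\E\|X-\E X\|^4)^{1/2}$.

\subsection{Fully Observed Functional Data}

Part (b) of the following result is Theorem~1 of \citep{msp}. Part (a) is the stronger statement that we actually prove.

\begin{theorem}\label{thm:full}
Let $X_1,\dots,X_N$ be independent copies of a random element $X$ of $\cH_1\otimes\cH_2$ with $\E\|X\|^4<\infty$.
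\begin{itemize}
\item[(a)] For every $N\ge1$ and $\delta\in(0,1)$, with probability at least $1-\delta$,
\[
\hs{\Chat_{R,N}-C}\le\Big(\sum_{i>R}\sigma_i^2\Big)^{1/2}+\frac{4\kappa}{\delta\sqrt N}\qquad\text{for all }R\ge1.
\]
\item[(b)] If $\sigma_1>\cdots>\sigma_R>\sigma_{R+1}$ and $a_R$ is given by \eqref{eq:aR}, then
\[
\hs{\Chat_{R,N}-C}\le\Big(\sum_{i>R}\sigma_i^2\Big)^{1/2}+\OP\Big(\frac{a_R}{\sqrt N}\Big).
\]
The $\OP$ term is uniform over all such $R$, so $R$ may vary with $N$.
\end{itemize}
\end{theorem}

\begin{remark}
The event in (a) does not depend on $R$. Hence the bound applies to any $R_N$ computed from the data, for example by cross-validation, and the estimator is consistent whenever $R_N\to\infty$ in probability. If $\sigma_i=\mathcal O(i^{-\tau})$ with $\tau>1/2$, then $\beta_R^2=\mathcal O(R^{1-2\tau})$, so every choice $R_N\ge N^{1/(2\tau-1)}$ gives an error of $\OP(N^{-1/2})$. By comparison, for $\sigma_i\sim i^{-\tau}$ with $\tau>1$, the analysis in \citep{msp} requires $R_N=o(N^{1/(2\tau+4)})$ for consistency and gives a rate slower than $N^{-1/2}$. None of this conflicts with the simulations of \citep{msp}, in which a small $R$ beats the empirical covariance. Neither (a) nor (b) measures that gain.
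\end{remark}

The original proof passes through a bound on the distance from the estimator to $C_R$. A gap is needed for such a bound, since $C_R$ is not unique when $\sigma_R=\sigma_{R+1}>0$. One gap is enough, however, and the proof again rests on minimality.

\begin{proposition}\label{prop:target}
In the setting of Theorem~\ref{thm:full}(a), with probability at least $1-\delta$,
\[
\hs{\Chat_{R,N}-C_R}\le\frac{\sigma_R}{\sigma_R-\sigma_{R+1}}\cdot\frac{4\kappa}{\delta\sqrt N}
\qquad\text{for all $R$ with }\sigma_R>\sigma_{R+1}.
\]
Under the hypothesis of Theorem~\ref{thm:full}(b), the first factor is at most $2a_R$.
\end{proposition}

\subsection{Data Observed on a Regular Grid}

Now let $\cH=\mathcal L_2([0,1]^2)$, and let $c(u,v)=\operatorname{Cov}(X(u),X(v))$ for $u,v\in[0,1]^2$. Divide the square into a regular $K_1\times K_2$ array of pixels, each of diameter $h=(K_1^{-2}+K_2^{-2})^{1/2}$. As in \citep{msp}, the discretised surface $X^K$ is constant on each pixel $I$, and its value there is given by one of two schemes:
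\begin{itemize}
\item[(S1)] $X(u_I)$ for a fixed point $u_I\in I$, where $X$ is assumed to have continuous paths;
\item[(S2)] the average of $X$ over $I$.
\end{itemize}
We observe $Y_n=X_n^K+E_n^K$ for $n=1,\dots,N$. The noise surfaces $E_n^K$ are also constant on pixels. Their values are i.i.d.\ over all pixels and all $n$, independent of the $X_n$, with mean zero, variance $\nu^2$ and fourth moment $\gamma^2<\infty$. Let $\Chat_N^K$ be the empirical covariance of the $Y_n$, and let $\Chat_{R,N}^K$ be a best $R$-separable approximation of it.

\begin{theorem}\label{thm:grid}
Suppose that $\E\|X\|^4<\infty$ and that $c$ is $L$-Lipschitz on $[0,1]^4$. Under either (S1) or (S2),
\[
\hs{\Chat_{R,N}^K-C}\le\beta_R+\OP(N^{-1/2})+4Lh+\frac{2\nu^2}{\sqrt{K_1K_2}},
\]
with an $\OP$ term that is uniform in $R$, $K_1$ and $K_2$.
\end{theorem}

The bound in Theorem~2 of \citep{msp} has $\OP(a_R/\sqrt N)$ as its stochastic term, the coefficients $16a_R+\sqrt2$ and $8\sqrt2a_R+1$ in place of $4$ and $2$, and three further non-negative terms. It therefore follows from Theorem~\ref{thm:grid}, because $a_R\ge1$.

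\subsection{Unbalanced Design}

Irregularly sampled surfaces are treated in \citep{msp} by first smoothing each of them. Let $\Ctil_N$ be the empirical covariance of the smoothed surfaces, and let $\Ctil_{R,N}$ be a best $R$-separable approximation of it.

\begin{theorem}\label{thm:smooth}
If $\E\|X\|^4<\infty$ and $\|\Ctil_N-\Chat_N\|_2=\OP(b_N)$, then, uniformly in $R$,
\[
\hs{\Ctil_{R,N}-C}\le\beta_R+\OP(b_N+N^{-1/2}).
\]
\end{theorem}

Theorem~3 of \citep{msp} has the remainder $\OP(a_Rb_N)$, and its proof absorbs $N^{-1/2}$ into $b_N$. With that convention it follows from Theorem~\ref{thm:smooth}. The convention is needed, since even a perfect smoother leaves the sampling error in place.

\section{Appendices}
\renewcommand{\thesubsection}{\Alph{subsection}}
\numberwithin{lemma}{subsection}
\numberwithin{equation}{subsection}

Appendix~\ref{app:method} confirms that the estimator is well defined. Appendix~\ref{app:perturb} contains two deterministic inequalities, of which the theorems use only the first. Appendix~\ref{app:proofs} proves the results of Section~\ref{sec:theory}.

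\subsection{Proof of the Claim in Section~\ref{sec:method}}\label{app:method}

Both the following lemma and its proof are classical.

\begin{lemma}[Schmidt--Eckart--Young]\label{lem:schmidt}
For any $C\in\cS(\cH)$ and any expansion \eqref{eq:expansion} of it, $C_R$ is a best $R$-separable approximation of $C$.
\end{lemma}

\begin{proof}
Let $G=\sum_{r\le R}U_r\ct V_r$, and let $P$ be the orthogonal projection of $\cS(\cH_1)$ onto the span of the $U_r$. The numbers $p_i=\hs{PA_i}^2$ lie in $[0,1]$, and $\sum_ip_i\le R$ by Bessel's inequality. Therefore
\[
\hs{(P\otimes\mathrm{Id})C}^2=\sum_i\sigma_i^2p_i\le R\sigma_R^2+\sum_{i\le R}(\sigma_i^2-\sigma_R^2)p_i\le\sum_{i\le R}\sigma_i^2 .
\]
As $G$ lies in the range of the orthogonal projection $P\otimes\mathrm{Id}$, we get $\hs{C-G}^2\ge\hs{C}^2-\sum_{i\le R}\sigma_i^2=\hs{C-C_R}^2$.
\end{proof}

\subsection{Perturbation Bounds}\label{app:perturb}

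In this appendix $C$ and $F$ are arbitrary elements of $\cS(\cH)$, with $C$ expanded as in \eqref{eq:expansion}, and $G$ is any best $R$-separable approximation of $F$.

\begin{lemma}[cf.\ {\citep[Section~6]{tropp}}]\label{lem:nearest}
We have $\hs{G-C}\le\hs{C_R-C}+2\hs{F-C}$.
\end{lemma}

\begin{proof}
Since $C_R\in\cM_R$, the definition of $G$ gives $\hs{G-F}\le\hs{C_R-F}$. Hence
\[
\hs{G-C}\le\hs{G-F}+\hs{F-C}\le\hs{C_R-F}+\hs{F-C}\le\hs{C_R-C}+2\hs{F-C}.\qedhere
\]
\end{proof}

The second lemma serves only for Proposition~\ref{prop:target}. Its constant is twice the condition number of rank-$R$ matrix approximation found by Breiding and Vannieuwenhoven \citep{breiding}; see \citep{vu} for related bounds. The device of extending the segment from a nearest point is borrowed from Federer's treatment of sets of positive reach \citep[Theorem~4.8]{federer}.

\begin{lemma}\label{lem:gap}
If $\sigma_R>\sigma_{R+1}$, then $\displaystyle\hs{G-C_R}\le\frac{2\sigma_R}{\sigma_R-\sigma_{R+1}}\hs{F-C}$.
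\end{lemma}

\begin{proof}
Put $\Delta=G-C_R$ and $\theta=\sigma_{R+1}/\sigma_R<1$. Expanding $\hs{F-C_R-\Delta}^2\le\hs{F-C_R}^2$ gives
\begin{equation}\label{eq:gap1}
\hs{\Delta}^2\le2\langle F-C_R,\Delta\rangle.
\end{equation}
We also have
\begin{equation}\label{eq:gap2}
2\langle C-C_R,\Delta\rangle\le\theta\hs{\Delta}^2.
\end{equation}
Indeed, if $\theta=0$ then $C=C_R$. Otherwise consider $D=C_R+\theta^{-1}(C-C_R)$. Its coefficients $\sigma_1,\dots,\sigma_R,\sigma_{R+1}/\theta,\sigma_{R+2}/\theta,\dots$ are non-increasing, so Lemma~\ref{lem:schmidt} gives $\hs{D-C_R}^2\le\hs{D-C_R-\Delta}^2$, which expands to \eqref{eq:gap2}.

Together, \eqref{eq:gap1} and \eqref{eq:gap2} yield $(1-\theta)\hs{\Delta}^2\le2\langle F-C,\Delta\rangle\le2\hs{F-C}\hs{\Delta}$.
\end{proof}

\subsection{Proofs of the Results in Section~\ref{sec:theory}}\label{app:proofs}

Covariances and empirical covariances are unchanged by a deterministic shift of the data, so we assume that $\E X=0$.

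\subsubsection{Fully Observed Functional Data}\label{app:full}

\begin{proof}[Proof of Theorem~\ref{thm:full}]
Write
\begin{equation}\label{eq:split}
\Chat_N-C=\Big(\frac1N\sum_{n=1}^NX_n\otimes X_n-C\Big)-\bar X\otimes\bar X.
\end{equation}
Apply \eqref{eq:var} with $Z=X\otimes X$ to the first term, and with $Z=X$ to $\|\bar X\otimes\bar X\|_2=\|\bar X\|^2$. With the Cauchy--Schwarz inequality, this gives
\[
\E\hs{\Chat_N-C}\le\Big(\frac{\E\|X\|^4}{N}\Big)^{1/2}+\frac{\E\|X\|^2}{N}\le\frac{2\kappa}{\sqrt N}.
\]
By Markov's inequality, with probability at least $1-\delta$,
\begin{equation}\label{eq:event}
\hs{\Chat_N-C}\le\frac{2\kappa}{\delta\sqrt N}.
\end{equation}
On this event, Lemma~\ref{lem:nearest} with $F=\Chat_N$ gives (a) for every $R$.

In (b) we have $0<\alpha_i\le\sigma_i^2\le\sigma_i\hs{C}$ for $i\le R$. Thus $a_R\ge R\ge1$, and (b) follows from (a).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:target}]
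On the event \eqref{eq:event}, apply Lemma~\ref{lem:gap} with $F=\Chat_N$. For the last assertion, keep only the term $i=R$ in \eqref{eq:aR} and use $\sigma_R+\sigma_{R+1}\le2\hs{C}$:
\[
a_R\ge\frac{\hs{C}\,\sigma_R}{\sigma_R^2-\sigma_{R+1}^2}\ge\frac{\sigma_R}{2(\sigma_R-\sigma_{R+1})}.\qedhere
\]
\end{proof}

\subsubsection{Data Observed on a Regular Grid}

By Lemma~\ref{lem:nearest}, it suffices to bound $\|\Chat_N^K-C\|_2$. Scheme (S1) needs some care, because the hypothesis controls the fourth moment of $\|X\|$ and not that of the point values $X(u_I)$. The argument in \citep{msp} uses a uniform bound on pointwise fourth moments. We avoid this by comparing $X(u_I)$ with the values of $X$ near $u_I$.

\begin{proof}[Proof of Theorem~\ref{thm:grid}]
Let $Y=X^K+E^K$ be a generic observation and $\Gamma$ its covariance. On a product of pixels $I\times I'$, the kernel of $\Gamma$ is $\nu^2\mathbf 1\{I=I'\}$ plus either a value or the average of $c$ on $I\times I'$. That set has diameter $\sqrt2h$, and $\bigcup_II\times I$ has measure $1/(K_1K_2)$. Hence
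\begin{equation}\label{eq:gridbias}
\hs{\Gamma-C}\le\sqrt2Lh+\frac{\nu^2}{\sqrt{K_1K_2}}.
\end{equation}

Fix $\varepsilon\in(0,1)$. We claim that
\begin{equation}\label{eq:envelope}
\|X^K\|^2\le2\varepsilon^{-2}\|X\|^2+Q
\end{equation}
for some $Q=Q(X)\ge0$ with $\E Q\le4\varepsilon Lh$. Under (S2), Jensen's inequality gives $\|X^K\|\le\|X\|$, and we take $Q=0$. Under (S1), let $J_I=u_I+\varepsilon(I-u_I)$, a subset of $I$ with area $\varepsilon^2|I|$. Integrate $X(u_I)^2\le2X(u)^2+2\{X(u)-X(u_I)\}^2$ over $u\in J_I$, sum over $I$, and divide by $\varepsilon^2$. The result is \eqref{eq:envelope} with
\[
Q=2\varepsilon^{-2}\sum_I\int_{J_I}\{X(u)-X(u_I)\}^2\,du.
\]
For $u\in J_I$ the integrand has mean $c(u,u)-2c(u,u_I)+c(u_I,u_I)\le2L\varepsilon h$. The sets $J_I$ have total area $\varepsilon^2$, so the claim follows.

Consequently $\|Y\|^2\le U+V$, where $U=4\varepsilon^{-2}\|X\|^2+2\|E^K\|^2$ and $V=2Q$. Jensen's inequality gives $\E\|E^K\|^4\le\gamma^2$, and therefore
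\[
(\E U^2)^{1/2}\le4\varepsilon^{-2}\kappa+2\gamma,\qquad\E V\le8\varepsilon Lh.
\]
Split $Y\otimes Y$ into two parts in the proportions $U:V$, both parts being zero if $U+V=0$. Their norms are at most $U$ and $V$, respectively. Now use \eqref{eq:split} with $Y_n$ and $\Gamma$ in place of $X_n$ and $C$. Bound the centred average of the first parts and the term $\bar Y\otimes\bar Y$ by \eqref{eq:var}, and the centred average of the second parts by the triangle inequality. This gives
\[
\E\hs{\Chat_N^K-\Gamma}\le\Big(\frac{\E U^2}{N}\Big)^{1/2}+\frac{\E U+\E V}{N}+2\,\E V
\le\frac{8\varepsilon^{-2}\kappa+4\gamma}{\sqrt N}+24\varepsilon Lh.
\]

Given $\delta\in(0,1)$, take $\varepsilon=\delta/48$ and $M=(8\varepsilon^{-2}\kappa+4\gamma)/\delta$. By Markov's inequality, $\|\Chat_N^K-\Gamma\|_2\le M/\sqrt N+Lh/2$ with probability at least $1-\delta$. On this event, \eqref{eq:gridbias} and Lemma~\ref{lem:nearest} show that, for every $R$,
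\[
\hs{\Chat_{R,N}^K-C}\le\beta_R+\frac{2M}{\sqrt N}+(1+2\sqrt2)Lh+\frac{2\nu^2}{\sqrt{K_1K_2}}.
\]
This proves the theorem, since $1+2\sqrt2<4$ and $M$ depends only on $\delta$, $\kappa$ and $\gamma$.
\end{proof}

\subsubsection{Unbalanced Design}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Lemma~\ref{lem:nearest} with $F=\Ctil_N$ gives, for every $R$,
\[
\hs{\Ctil_{R,N}-C}\le\beta_R+2\hs{\Ctil_N-\Chat_N}+2\hs{\Chat_N-C}.
\]
The second term is $\OP(b_N)$ by hypothesis, and the third is $\OP(N^{-1/2})$ by \eqref{eq:event}.
\end{proof}

\end{document}
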